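\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\Snn{{\mathcal{S}^{n \times n}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of Lipschitz regularity for conformally invariant degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Nguyen and Wang that continuous viscosity solutions of conformally invariant degenerate elliptic equations are locally Lipschitz. The proof tests the solution against a translate of its own mollification, and needs no analysis beyond the Poisson integral. A variant based on the theorem on sums extends the result to operators and cones with no conformal invariance.
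\end{abstract}

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the interior regularity theorem of Li, Nguyen and Wang \cite{LNW}.

Let $n\geq 3$ and suppose that
\begin{equation}\label{Eq:Cone}
\Gamma\subset\RR^n \text{ is an open convex symmetric cone containing } (0,\infty)^n.
\end{equation}
Cones have their vertex at the origin, and symmetric means invariant under permutations of the coordinates. The conformal Hessian of a positive function $u$ is
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I.
\]
Writing $\lambda(A)$ for the eigenvalues of a matrix $A$, we consider the equation
\begin{equation}\label{Eq:Main}
\lambda(A^u)\in\partial\Gamma,\qquad u>0,
\end{equation}
which governs certain blow-up limits in fully nonlinear Yamabe problems; see \cite{Li09,LiNg}.

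\begin{thm}[{\cite[Theorem 1.1]{LNW}}]\label{Thm:Main}
Let $n\geq3$, let $\Omega\subset\RR^n$ be open, and let $\Gamma$ satisfy \eqref{Eq:Cone}. Then every continuous viscosity solution of \eqref{Eq:Main} in $\Omega$ belongs to $C^{0,1}_{loc}(\Omega)$.
\end{thm}

We work with $w=u^{-\frac{2}{n-2}}$, for which
\[
A^u=w\,F[w],\qquad F[w]:=\nabla^2w-\frac{|\nabla w|^2}{2w}\,I.
\]
Let $\Snn$ be the space of real symmetric $n\times n$ matrices and $U=\{A\in\Snn:\lambda(A)\in\Gamma\}$. Equation \eqref{Eq:Main} becomes
\begin{equation}\label{Eq:w}
F[w]\in\partial U,\qquad w>0.
\end{equation}
A function $\varphi$ \emph{touches $w$ from above (below)} at $x_0$ if $\varphi(x_0)=w(x_0)$ and, near $x_0$, $\varphi$ is $C^2$ and $\varphi\geq w$ ($\varphi\leq w$).

\begin{Def}\label{Def:Visc}
A positive continuous function $w$ is a subsolution of \eqref{Eq:w} if $F[\varphi](x_0)\in\overline U$ whenever $\varphi$ touches $w$ from above at $x_0$. It is a supersolution if $F[\varphi](x_0)\notin U$ whenever $\varphi$ touches $w$ from below at $x_0$. It is a viscosity solution if it is both.
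\end{Def}

This is the definition of \cite{Li09,LNW} written in terms of $w$; a smooth monotone change of unknown carries touching functions to touching functions.

In \cite{LNW}, Theorem \ref{Thm:Main} is deduced from a comparison principle between two non-smooth functions. That principle is proved by sup- and inf-convolutions, a first variation lemma, Alexandrov's theorem, an Alexandrov--Bakelman--Pucci estimate and a limiting argument in several parameters. It is then applied to the solution and its Kelvin transforms, and a lemma on moving spheres gives the Lipschitz bound. We know of no other proof in the literature.

Our proof needs none of these steps. It uses the convexity of $(s,p)\mapsto|p|^2/s$ twice. First, a mollification $W$ of $w$ is a classical subsolution, so functions built from $W$ can be inserted directly into Definition \ref{Def:Visc}. Second, for a constant $\theta\in(0,1)$ and $\varphi=(1-\theta)W+\theta$,
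\begin{equation}\label{Eq:Gain}
F[\varphi]=(1-\theta)F[W]+\frac{\theta(1-\theta)}{2W\varphi}\,|\nabla W|^2I.
\end{equation}
If $w$ is not Lipschitz, a function of this form, with $W$ translated and $\theta$ variable, touches $w$ from below at a point where $|\nabla W|$ is large. The last term in \eqref{Eq:Gain} then dominates the errors due to $\nabla\theta$ and $\nabla^2\theta$, and this contradicts the definition of a supersolution.

The ingredients have precedents. The concavity of $F$ on $C^2$ functions is recorded in \cite[Lemma A.1]{LNW-Nir}. Mollifying subsolutions of convex equations, and reducing such equations to linear inequalities, are known devices; see \cite[Proposition 5.10]{RWN} and \cite{HL}. Perturbations that make a subsolution strict were used for \eqref{Eq:Main} in \cite{Li07,Li09,LNW}. Bounding a gradient by maximizing a weighted two-point function is the weak Bernstein method of Barles \cite{Barles91,Barles17}, which normally relies on the theorem on sums. Our contribution is the observation that these ideas combine into a direct proof of Theorem \ref{Thm:Main}, with no comparison principle and no theorem on sums. We do not reprove the comparison principles of \cite{LNW}, which have other uses.

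If the theorem on sums is allowed, then the convexity and symmetry of the cone can be dropped. For constants $\alpha$ and $\beta$, let
\[
G[\psi]=\nabla^2\psi+\alpha\,\nabla\psi\otimes\nabla\psi-\beta|\nabla\psi|^2I.
\]
Viscosity solutions of $G[\psi]\in\partial U$ are defined as above, without the requirement of positivity.

\begin{thm}\label{Thm:Gen}
Let $\alpha\in\RR$ and $\beta\neq0$. Let $U\subset\Snn$ be any open cone such that $A+B\in U$ whenever $A\in U$ and $B>0$. Then every continuous viscosity solution of $G[\psi]\in\partial U$ in an open subset of $\RR^n$ is locally Lipschitz.
\end{thm}

Theorem \ref{Thm:Main} is contained in the case $\alpha=1$, $\beta=\frac12$, $\psi=\ln w$. For general $(G,U)$, \cite[Corollary 5.2]{LNW} gives Lipschitz regularity provided that the solution is already Lipschitz near the boundary. After a change of unknown, Theorem \ref{Thm:Gen} falls within the method of \cite[Theorem 2.1(iii)]{Barles17}; we include a direct proof.

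Section \ref{Sec:Prelim} treats the cone $U$ and the mollification of subsolutions, and Section \ref{Sec:Lip} proves Theorem \ref{Thm:Main}. Section \ref{Sec:Gen}, which is not needed for that proof, establishes Theorem \ref{Thm:Gen}.

\section{Preliminaries}\label{Sec:Prelim}

Let $\Gamma$ satisfy \eqref{Eq:Cone} and let $U=\{A:\lambda(A)\in\Gamma\}$. This is an open cone, invariant under orthogonal conjugation. We recall two standard properties.

\begin{enumerate}
\item[(i)] $U$ is convex, and $A+B\in U$ whenever $A\in\overline U$ and $B>0$.
\item[(ii)] If $N\in\Snn\setminus\overline U$, there is a positive definite matrix $a$ with $\tr a=1$ such that $\tr(aN)<0\leq\tr(aA)$ for all $A\in\overline U$.
\end{enumerate}

For (i), the diagonal of $A\in U$ is the image of $\lambda(A)$ under a doubly stochastic matrix. By Birkhoff's theorem it is a convex combination of permutations of $\lambda(A)$, so it lies in $\Gamma$. Given $A,B\in U$, applying this in an orthonormal eigenbasis of $A+B$ shows that $A+B\in U$. Since $U$ is open, $\overline U+U\subset U$, and $U$ contains every $B>0$.

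For (ii), separating $N$ from $\overline U$ gives a nonzero $a\in\Snn$ satisfying the two inequalities, and $a\geq0$ because $\overline U$ contains all non-negative matrices. Averaging the conjugates of $a$ over $O(n)$ shows that $\tr A\geq0$ on $\overline U$. We may therefore add a small positive multiple of $I$ to $a$ and normalize its trace.

Write $B_r=\{|x|<r\}$. For $\epsilon>0$, fix $0\leq\eta_\epsilon\in C_c^\infty(B_\epsilon)$ with integral $1$.

\begin{lem}\label{Lem:Moll}
Let $w$ be a subsolution of \eqref{Eq:w} in $\Omega$, and let $W(x)=\int w(x+z)\eta_\epsilon(z)\,dz$. Then $F[W](x)\in\overline U$ whenever $x+\overline{B_\epsilon}\subset\Omega$.
\end{lem}

\begin{proof}
Suppose that this fails, say at $x=0$. Take $a$ as in (ii) for $N=F[W](0)$, and write $\Delta_af=\tr(a\nabla^2f)$. For positive $C^2$ functions $\mu$ and $f$, completing the square gives
\begin{equation}\label{Eq:Square}
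\Delta_a(\mu f)=\mu\tr(aF[f])+\frac{\mu f}{2}\Big|\frac{\nabla f}{f}+\frac{2a\nabla\mu}{\mu}\Big|^2+f\,Q[\mu],
\end{equation}
where $Q[\mu]=\Delta_a\mu-2|a\nabla\mu|^2/\mu$.

Take $\mu(x)=1+b\cdot x+c|x|^2$ with $2ab=-\nabla W(0)/W(0)$. For $f=W$, the square in \eqref{Eq:Square} then vanishes at $0$. Choose $c$ so that $Q[\mu](0)=2c-2|ab|^2$ is positive but small. Since $\tr(aN)<0$, we have
\[
\mu>0,\qquad Q[\mu]>0,\qquad \Delta_a(\mu W)<0
\]
on the closure of a small ellipsoid $E=a^{1/2}B_r$, and we may assume $\overline E+\overline{B_\epsilon}\subset\Omega$. In the coordinates $y=a^{-1/2}x$, the operator $\Delta_a$ is the Laplacian and $E$ is a ball. Let $\sigma$ be the normalized surface measure on $\partial E$ in these coordinates.

Fix $z\in B_\epsilon$ and consider the subsolution $w_z=w(\cdot+z)$. Let $H$ be the solution of $\Delta_aH=0$ in $E$ with $H=\mu w_z$ on $\partial E$, given by the Poisson integral. If $\mu w_z-H$ had a positive maximum $m$, then $f=(H+m)/\mu$ would touch $w_z$ from above at a point of $E$. At that point $\tr(aF[f])\geq0$, so \eqref{Eq:Square} would give $0=\Delta_a(\mu f)>0$. Hence $\mu w_z\leq H$, and
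\[
(\mu w_z)(0)\leq H(0)=\int_{\partial E}\mu w_z\,d\sigma.
\]
Integrating against $\eta_\epsilon(z)\,dz$ yields $(\mu W)(0)\leq\int_{\partial E}\mu W\,d\sigma$. This is impossible, since $\Delta_a(\mu W)<0$ on $\overline E$.
\end{proof}

We will localize with $\rho(x)=1-|x|^2$. If $m>0$ is a constant and $\theta=m/\rho$, then in $B_1$
\begin{equation}\label{Eq:Cutoff}
|\nabla\theta|=\frac{2\theta|x|}{\rho}\leq\frac{2\theta}{\rho},\qquad
0\leq\nabla^2\theta=\frac{\theta}{\rho^2}\big(2\rho I+8\,x\otimes x\big)\leq\frac{8\theta}{\rho^2}\,I.
\end{equation}

\section{Lipschitz regularity of viscosity solutions}\label{Sec:Lip}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Equation \eqref{Eq:w} is preserved by translations, dilations and multiplication of $w$ by positive constants. We may thus assume that $\overline{B_3}\subset\Omega$ and $2\leq w\leq M$ on $\overline{B_3}$ for some $M$, and it suffices to show that $w$ is Lipschitz in $B_{1/2}$. Let $K=14M^3$. We claim that
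\begin{equation}\label{Eq:Claim}
\rho(x)\,\frac{w(x+h)-w(x)}{w(x+h)-1}\leq K|h|\qquad\text{for all }x,h\in\overline{B_1}.
\end{equation}
Taking $h=y-x$, this gives $|w(y)-w(x)|\leq\frac43MK|y-x|$ for $x,y\in B_{1/2}$, as required.

Suppose that \eqref{Eq:Claim} fails. Let $W$ be as in Lemma \ref{Lem:Moll} with $\epsilon<1$, so that $2\leq W\leq M$ and $F[W]\in\overline U$ on $\overline{B_2}$. On $\overline{B_1}\times\overline{B_1}$, consider
\[
\Phi(x,h)=\rho(x)\Big(1-\frac{w(x)-1}{W(x+h)-1}\Big)-K|h|.
\]
As $\epsilon\to0$, $\Phi$ converges uniformly to the left side of \eqref{Eq:Claim} minus the right side. This limit is positive somewhere and vanishes when $h=0$. We can therefore fix $\epsilon$ so that $\Phi$ has a positive maximum at a point $(x_0,h_0)$ with $h_0\neq0$. Positivity forces $|x_0|<1$. Set
\[
V=W(\cdot+h_0),\qquad p=\nabla V(x_0),\qquad \theta=\frac{\Phi(x_0,h_0)+K|h_0|}{\rho}>0.
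\]

The inequality $\Phi(x,h_0)\leq\Phi(x_0,h_0)$ for $x\in B_1$ says exactly that
\[
\varphi:=(1-\theta)V+\theta\quad\text{touches $w$ from below at $x_0$.}
\]
From now on all functions are evaluated at $x_0$. There we have
\begin{equation}\label{Eq:Bounds}
2\leq\varphi=w\leq M,\qquad \frac1M\leq1-\theta=\frac{w-1}{V-1}<1.
\end{equation}
The function $s\mapsto\Phi(x_0,sh_0)$ on $[0,1]$ is largest at $s=1$, so its derivative there is non-negative:
\[
\rho\,\frac{1-\theta}{V-1}\,p\cdot h_0\geq K|h_0|.
\]
Since $V\geq2$ and $h_0\neq0$, it follows that $t:=\rho|p|\geq K$.

Next, $\nabla\varphi=(1-\theta)p-(V-1)\nabla\theta$ and $\varphi-1=(1-\theta)(V-1)$. Hence
\begin{align*}
F[\varphi]-(1-\theta)F[V]
&=\Big[\frac{\theta(1-\theta)}{2V\varphi}|p|^2+\frac{\varphi-1}{\varphi}\,p\cdot\nabla\theta-\frac{(V-1)^2}{2\varphi}|\nabla\theta|^2\Big]I\\
&\qquad-p\otimes\nabla\theta-\nabla\theta\otimes p-(V-1)\nabla^2\theta.
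\end{align*}
By \eqref{Eq:Bounds} and \eqref{Eq:Cutoff},
\begin{align*}
F[\varphi]-(1-\theta)F[V]
&\geq\Big[\frac{\theta|p|^2}{2M^3}-3|p||\nabla\theta|-\frac{M^2}{4}|\nabla\theta|^2\Big]I-M\nabla^2\theta\\
&\geq\frac{\theta}{\rho^2}\Big[\frac{t^2}{2M^3}-6t-M^2-8M\Big]I.
\end{align*}
As $t\geq14M^3$, the last bracket is at least $t-M^2-8M>0$. Since $(1-\theta)F[V]\in\overline U$, property (i) gives $F[\varphi](x_0)\in U$. This contradicts the fact that $w$ is a supersolution, and proves \eqref{Eq:Claim}.
\end{proof}

\section{More general operators and cones}\label{Sec:Gen}

When $U$ is not convex, the proof of Lemma \ref{Lem:Moll} is not available. In its place we use the following case of the theorem on sums. We write $(p,X)\in\overline J^{2,+}v(x_0)$ if $(p,X)$ is a limit of pairs $(\nabla\varphi_k(x_k),\nabla^2\varphi_k(x_k))$, where $x_k\to x_0$ and $\varphi_k$ touches $v$ from above at $x_k$. The set $\overline J^{2,-}v(x_0)$ is defined likewise, with touching from below.

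\begin{thm}[{\cite[Theorem 3.2]{CIL}}]\label{Thm:Sums}
Let $v$ be continuous near $x_0$ and $y_0$, let $\phi$ be $C^2$ near $(x_0,y_0)$, and suppose that $v(x)-v(y)-\phi(x,y)$ has a local maximum at $(x_0,y_0)$. Let $p=\nabla_x\phi$, $q=-\nabla_y\phi$ and $D=\nabla^2\phi$, evaluated at that point. Then for each $\epsilon>0$ there are $X,Y\in\Snn$ such that
\[
(p,X)\in\overline J^{2,+}v(x_0),\quad (q,Y)\in\overline J^{2,-}v(y_0),\quad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D+\epsilon D^2.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm:Gen}]
Let $g$ solve $g''=(\alpha+\beta)g'-\alpha(g')^2$ near $0$, with $g(0)=0$ and $g'(0)=1$. Since $g''(0)=\beta\neq0$, there is $\tau\in(0,\frac12)$ such that $g'>0$ and $\beta g''\geq\beta^2/2$ on $[-\tau,\tau]$. After translating, dilating and subtracting a constant, we may assume that $\psi=g(v)$ on $\overline{B_2}$, with $v$ continuous and $|v|<\tau$. For $C^2$ functions $f$ with $|f|<\tau$,
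\[
G[g(f)]=g'(f)\big(\nabla^2f+L(f,\nabla f)\big),\qquad L(s,p):=(\alpha+\beta)\,p\otimes p-\beta g'(s)|p|^2I.
\]
As $U$ is a cone, $v$ is a viscosity solution of $\nabla^2v+L(v,\nabla v)\in\partial U$ in $B_2$.

It suffices to show that, for some $K\geq2$,
\[
m:=\max_{\overline{B_1}\times\overline{B_2}}\big\{\rho(x)(v(x)-v(y))-K|x-y|\big\}\leq0.
\]
Suppose that $m>0$, and let $(x_0,y_0)$ be a maximum point. Then $\delta:=v(x_0)-v(y_0)\in(0,1)$, $|x_0|<1$ and $0<|x_0-y_0|<\frac12$. Thus Theorem \ref{Thm:Sums} applies with
\[
\phi(x,y)=\frac{m+K|x-y|}{\rho(x)},\qquad \phi(x_0,y_0)=\delta.
\]
Write $\rho_0=\rho(x_0)$. We have $|q|=K/\rho_0$ and $|p-q|\leq2\delta/\rho_0\leq|q|$. Moreover, $\phi(x_0+\xi,y_0+\xi)=\delta\rho_0/\rho(x_0+\xi)$. Testing the matrix inequality on vectors $(\xi,\xi)$ and using \eqref{Eq:Cutoff}, we obtain $X-Y\leq9\delta\rho_0^{-2}I$ once $\epsilon$ is small.

Since $L$ is continuous and the sets $\overline U$ and $\Snn\setminus U$ are closed,
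\[
A:=X+L(v(x_0),p)\in\overline U,\qquad A':=Y+L(v(y_0),q)\notin U.
\]
On the other hand, with $C$ depending only on $\alpha$, $\beta$ and $\tau$,
\begin{align*}
A'-A&=\big[L(v(y_0),q)-L(v(x_0),q)\big]+\big[L(v(x_0),q)-L(v(x_0),p)\big]+Y-X\\
&\geq\frac{\delta}{\rho_0^2}\Big(\frac{\beta^2}{2}K^2-CK-9\Big)I.
\end{align*}
For large $K$ this is positive definite. The hypothesis on $U$ extends by approximation to $A\in\overline U$, so $A'\in U$, a contradiction.
\end{proof}

\begin{rem}
The assumption $\beta\neq0$ cannot be removed. As in \cite[Example 5.1]{LNW}, take $\beta=0$ and $U=\{A:A_{11}>0\}$. Then every continuous function independent of $x_1$ is a viscosity solution of $G[\psi]\in\partial U$.
\end{rem}

\end{document}
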